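\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hrt}{\heartsuit}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Zc}{\mathrm{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Vect}{Vect}
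\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Invertibility of derived modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the unbounded derived category of a finite braided tensor category is invertible in
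the Morita $4$-category of $\EE_2$-monoidal stable $\infty$-categories exactly when the braiding is
non-degenerate. This was known for fusion categories. We deduce that the derived category of a
simply connected quantum group at a root of unity of even order is invertible relative to quantum
Frobenius, a statement previously known for tori. For such relatively invertible categories, the
derived skein category of a closed surface is a twisted form of the category of sheaves on the
derived character stack. In contrast, the ind-completion of the bounded derived category is
invertible only in the semisimple case.

\paragraph{Mathematics Subject Classification 2020}
Primary: 18M20, 18N60. Secondary: 14F22, 17B37, 57R56.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Braided tensor categories describe the line operators of three-dimensional topological field
theories. They are also the objects of a symmetric monoidal $4$-category, the Morita category of
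$\EE_2$-algebras of Haugseng~\cite{haugseng} and Johnson-Freyd--Scheimbauer~\cite{jfs}. The
invertible objects of this category are higher analogues of Azumaya algebras. Through the cobordism
hypothesis, each of them determines an invertible four-dimensional theory. For a semisimple modular
category, this is the framed version of Crane--Yetter theory, which in the picture of Freed--Teleman
and Walker is the anomaly of the Reshetikhin--Turaev invariants.

Many of the modular categories that occur in practice are not semisimple. The basic examples are the
representation categories of small quantum groups. Building on work of Shimizu~\cite{shimizu},
Brochier--Jordan--Safronov--Snyder~\cite{bjss} proved that a finite braided tensor category is
invertible among ordinary linear categories if and only if it is non-degenerate. This means that
every object which has trivial double braiding with all objects is a sum of copies of the unit.
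Kinnear~\cite{kinnear} obtained a relative version for quantum groups at roots of unity. It
categorifies the theorems of Frohman--Kania-Bartoszynska--L\^e~\cite{fkl} and
Ganev--Jordan--Safronov~\cite{gjs} on the Azumaya property of skein algebras.

A non-semisimple category has non-trivial homological algebra, and there has been much work on
bringing it into field theory. Schweigert--Woike~\cite{sw} constructed homotopy coherent projective
actions of mapping class groups on derived conformal blocks. Negron~\cite{negron-tqft} constructed a
three-dimensional theory from the bounded derived category of a modular category, and Bai~\cite{bai}
studied derived skein modules. It is then natural to ask whether the derived category of a modular
category is invertible, so that there is a four-dimensional theory in the derived setting as well.

The invertibility of derived categories of line operators was recently taken up by
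Scheimbauer--Van Dyke~\cite{svd}. They show by example that, among stable $\infty$-categories,
non-degeneracy and $3$-dualizability do not imply invertibility. They also point out that derived
relative tensor products and centers can differ from the abelian ones. For this reason, they transfer
the theorem of~\cite{bjss} to the derived setting only for fusion categories, and they prove relative
invertibility of quantum groups only for tori. The purpose of this paper is to settle the
non-semisimple case.

\subsection{Summary}

Throughout, $k$ is an algebraically closed field of characteristic zero. If $C$ is a tensor category
over $k$, then $\Der(C)$ denotes the unbounded derived $\infty$-category of $\Ind(C)$. A braiding on
$C$ makes $\Der(C)$ an $\EE_2$-algebra in the $\infty$-category $\PrL^{\st}$ of presentable stable
$k$-linear $\infty$-categories.

\begin{theorem}\label{thm:intro-main}
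    Let $C$ be a finite braided tensor category. Then $\Der(C)$ is an invertible $\EE_2$-algebra in
    $\PrL^{\st}$ if and only if $C$ is non-degenerate.
\end{theorem}

Taking derived categories does not commute with relative tensor products, so it gives no functor
between the two Morita categories. We use instead a third Morita category, built from connective
$\infty$-categories, which maps to both. The connective part of $\Der(C)$ lives there. We show that
its Drinfeld center and its value on the annulus are generated by compact projective objects with no
higher homotopy. The conditions for invertibility can therefore be read off from the hearts.

Descent gives a relative form of the theorem. Let $\Rep_qG$ be the category of finite-dimensional
representations of the quantum group of $G$ at a root of unity $q$, and let
$\Rep\check G\rightarrow\Rep_qG$ be the quantum Frobenius functor, with the conventions
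of~\cite{negron-frob}.

\begin{theorem}\label{thm:intro-quantum}
    If $G$ is a simply connected semisimple complex group and $q$ has even order, then
    $\Der(\Rep_qG)$ is an invertible $\EE_2$-algebra over $\QCoh(B\check G)$.
\end{theorem}

We prove this for any braided tensor category $C$ with enough projectives that lies over the
classifying stack of a reductive group $H$ and has a finite non-degenerate fiber. See
Definition~\ref{def:over}. When $C$ is balanced, we call the factorization homology
$\int_\Sigma\Der(C)$ the derived skein category of the oriented surface $\Sigma$. It is a module over
the category of sheaves on the derived character stack $\Loc_H(\Sigma)=\Map(\Sigma,BH)$.

\begin{theorem}\label{thm:intro-surface}
    Let $C$ be a balanced tensor category over $BH$ with non-degenerate fiber, and let $\Sigma$ be a
    closed connected oriented surface. Then $\int_\Sigma\Der(C)$ is an invertible
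    $\QCoh(\Loc_H(\Sigma))$-module. Its restriction to any derived affine scheme over
    $\Loc_H(\Sigma)$ is the category of modules over a derived Azumaya algebra, and is \'etale
    locally trivial.
\end{theorem}

For $H=1$, this says that the derived skein category of a modular category on a closed surface is
$\Mod_k$. In general the stack $\Loc_H(\Sigma)$ is not classical, so the theorem describes structure
that the abelian skein category does not see.

There is a second presentable category that one could call the derived category of $C$, namely
$\Ind\Der^b(C)$. It has the advantage that its unit is compact, but the choice in
Theorem~\ref{thm:intro-main} turns out to be necessary.

\begin{theorem}\label{thm:intro-bounded}
    Let $C$ be a finite braided tensor category. Then $\Ind\Der^b(C)$ is invertible if and only if
    $C$ is non-degenerate and semisimple.
\end{theorem}

We also locate the failure. When $C$ is non-degenerate, the functor from the annular category of
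$\Ind\Der^b(C)$ to its category of endofunctors is always fully faithful, and it is essentially
surjective only when $C$ is semisimple.

The paper is organized as follows. Section~\ref{sec:morita} recalls the criterion for invertibility
and draws some formal consequences. In Section~\ref{sec:derived}, we introduce the connective
categories that we use. Theorems~\ref{thm:intro-main} and~\ref{thm:intro-quantum} are proved in
Section~\ref{sec:invertibility}, Theorem~\ref{thm:intro-surface} in Section~\ref{sec:surfaces}, and
Theorem~\ref{thm:intro-bounded} in Section~\ref{sec:bounded}. None of the proofs uses the cobordism
hypothesis.

\subsection{Acknowledgments}

We rely on~\cite{bjss} both for the general criterion and for the theorem in the abelian case, and
on~\cite{svd} for descent of invertibility. The description of annular categories and centers by
monads comes from Ben-Zvi--Brochier--Jordan~\cite{bzbj} and Brochier--Jordan--Snyder~\cite{bjs}.
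Monadic arguments for derived skein categories also appear in~\cite{bai}.
Proposition~\ref{prop:surface} is what the field theories of Lurie~\cite{lurie-tft} and
Scheimbauer~\cite{scheimbauer} lead one to expect. We prove it directly because we need coefficients
that vary over the surface.

\section{Morita theory}\label{sec:morita}

In this section, we fix notation for linear categories and explain what invertibility of an
$\EE_2$-algebra means in terms of ordinary bimodules.

\subsection{Linear categories}

For a presentably symmetric monoidal $\infty$-category $\R$, let $\PrL_\R$ be the closed symmetric
monoidal $\infty$-category of $\R$-modules in presentable $\infty$-categories. We write $\Fun$ for its
internal hom and $\End(\C)=\Fun(\C,\C)$.

Let $\V=\Mod_k^{\cn}$ be the $\infty$-category of connective $k$-modules, and let $\Vect$ be the
ordinary category of vector spaces. We abbreviate
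\[
    \PrL^{\hrt}=\PrL_{\Vect},\qquad \PrL^{\cn}=\PrL_{\V},\qquad \PrL^{\st}=\PrL_{\Mod_k}.
\]
Thus $\PrL^\hrt$ consists of the locally presentable $k$-linear categories used in~\cite{bjss}. Base
change along $\pi_0:\V\rightarrow\Vect$ and along $\V\subseteq\Mod_k$ gives symmetric monoidal
colimit-preserving functors
\[
    \PrL^{\hrt}\xleftarrow{\ (-)^\hrt\ }\PrL^{\cn}\xrightarrow{\ \St\ }\PrL^{\st}.
\]
Here $\C^\hrt$ is the category of discrete objects of $\C$, a functor $F$ is sent to
$F^\hrt=\pi_0F$, and $\St\C$ is the stabilization of
$\C$~\cite[Examples~4.8.1.22 and~4.8.1.23]{ha}. The objects of $\PrL^{\cn}$ are additive
$\infty$-categories, so an object $X$ of such a category is discrete if and only if
$\Omega X\simeq0$.

\subsection{Invertible \texorpdfstring{$\EE_2$}{E2}-algebras}

Let $\A$ be an $\EE_2$-algebra in $\PrL_\R$, viewed as a locally constant factorization algebra on a
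square. The left and right sides of the square give an action of an algebra $\A^e$ on $\A$, in which
$X\boxtimes Y$ sends $Z$ to $X\otimes Z\otimes Y$. The top and bottom give a commuting action of
$\A\otimes\A^{\sigma\op}$, where $\A^{\sigma\op}$ has the reverse braiding. A collar of the whole
boundary gives an action of the annular algebra $\HC(\A)=\int_{S^1\times\RR}\A$. These actions define
maps
\[
    \Phi:\A\otimes\A^{\sigma\op}\rightarrow\Zc_1(\A)=\End_{\A^e}(\A)
    \qquad\text{and}\qquad
    \Psi:\HC(\A)\rightarrow\End(\A).
\]
The algebra $\A$ is invertible if it is a tensor-invertible object of the Morita category of
$\EE_2$-algebras in $\PrL_\R$. We use this notion only through the following result.

\begin{theorem}[{\cite[Theorems~1.2 and~1.4]{bjss}}]\label{thm:criterion}
    An $\EE_2$-algebra $\A$ in $\PrL_\R$ is invertible if and only if the following hold.
    \begin{enumerate}
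        \item[\rm(1)] $\A$ is dualizable as an object, as an $\A^e$-module, and as an
            $\HC(\A)$-module.
        \item[\rm(2)] The maps $\Phi$, $\Psi$, and $\R\rightarrow\End_{\HC(\A)}(\A)$ are
            equivalences.
    \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:basechange}
    Base change along $\R\rightarrow\R'$ is symmetric monoidal and preserves colimits. It therefore
    commutes with $\HC$, preserves dualizable modules, and commutes with forming their endomorphism
    objects. In particular, it preserves invertibility. If $\A$ is dualizable as an object and as an
    $\A^e$-module, then the base changes of $\Phi$ and $\Psi$ are the corresponding maps for
    $\A\otimes_\R\R'$.
\end{remark}

\begin{corollary}\label{cor:bimodules}
    If $\A$ is invertible, then $\A$ is an invertible bimodule between $\HC(\A)$ and $\R$, and also
    between the two algebras given by the pairs of opposite sides of the square.
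\end{corollary}

\begin{proof}
    Let $M$ be a $(B,B')$-bimodule that is dualizable over $B$ and such that
    $B'^{\op}\rightarrow\End_B(M)$ is an equivalence. Then $\Fun_B(M,B)\otimes_BM\simeq B'$ as
    bimodules, so $M$ has a one-sided inverse. If the same conditions hold with $B$ and $B'$
    exchanged, then $M$ is invertible. For the first bimodule, all of these conditions are part of
    Theorem~\ref{thm:criterion}. For the second, the theorem gives the conditions over $\A^e$. The
    remaining ones are the same conditions for the rotation of $\A$ through a right angle, which is
    equivalent to $\A$ since $SO(2)$ is connected.
\end{proof}

In our examples, two of the conditions come for free, by a standard argument of Morita theory.

\begin{lemma}\label{lem:retract}
    Suppose that $\A$ is dualizable as an object and as an $\A^e$-module, and that $\R$ is a retract
    of $\A$ in $\PrL_\R$. If $\Phi$ and $\Psi$ are equivalences, then $\A$ is invertible.
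\end{lemma}

\begin{proof}
    We have $\A\otimes\A^\vee\simeq\End(\A)$ as $\End(\A)$-bimodules. The evaluation map
    \[
        \A^\vee\otimes_{\End(\A)}(\A\otimes\M)\rightarrow\M
    \]
    is natural in $\M$ and is an equivalence for $\M=\A^\vee$. It is thus an equivalence for the
    retract $\R$ of $\A^\vee$. So $\A$ is an invertible $(\End(\A),\R)$-bimodule. As $\Psi$ is an
    equivalence, $\A$ is dualizable over $\HC(\A)$ and has endomorphism object $\R$. Now apply
    Theorem~\ref{thm:criterion}.
\end{proof}

Finally, cutting the annulus into two discs along two radial arcs gives, by
excision~\cite[Lemma~3.18]{af}, an equivalence
\begin{equation}\label{eq:annulus}
    \HC(\A)\simeq\N\otimes_{\A^e}\A.
\end{equation}
Here $\N$ is a copy of $\A$ with a right $\A^e$-action for which
$Z\cdot(X\boxtimes Y)\simeq Y\otimes Z\otimes X$. The coherence data of this action depend on the
framing of the annulus, and we will not need them. Write $[Z]$ for the image of $Z\boxtimes\one$ in
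$\HC(\A)$. The functor $Z\mapsto[Z]$ is induced by the inclusion of a disc, so $\Psi[Z]$ is equivalent
to $Z\otimes-$.

\section{Derived tensor categories}\label{sec:derived}

We single out the connective categories that are determined by their hearts, and we construct those
attached to braided tensor categories.

\subsection{Classical categories}

For a small $k$-linear category $\Pc$, let $\widehat\Pc$ be the $\infty$-category of $k$-linear
functors $\Pc^{\op}\rightarrow\V$. This is the connective part of the derived category of right
$\Pc$-modules. The functor $\Pc\mapsto\widehat\Pc$ to $\PrL^{\cn}$ is symmetric monoidal, and
$\widehat\Pc$ is dualizable with dual $\widehat{\Pc^{\op}}$. Recall that an object is compact
projective if the functor it corepresents preserves sifted colimits.

\begin{definition}
    An object of $\PrL^{\cn}$ is \emph{classical} if it is generated under colimits by a set of
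    discrete compact projective objects.
\end{definition}

\begin{lemma}\label{lem:classical}
    Let $\C$ be classical, and let $\Pc$ be its full subcategory of compact projective objects.
    \begin{enumerate}
        \item[\rm(1)] The objects of $\Pc$ are discrete, and $\C\simeq\widehat\Pc$. In particular,
            $\C\rightarrow\St\C$ is fully faithful, and $\Pc$ is the category of compact projective
            objects of the abelian category $\C^\hrt$.
        \item[\rm(2)] The category $\C$ is dualizable, and $\C\otimes\C$ and $\End(\C)$ are
            classical. An endofunctor is a discrete object of $\End(\C)$ if and only if it sends
            $\Pc$ to discrete objects.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The objects of $\Pc$ are the retracts of finite sums of the given
    generators~\cite[Proposition~5.5.8.25]{htt}. So they are discrete, and $\Pc$ is an ordinary
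    additive $k$-linear category in which idempotents split. The induced functor
    $\widehat\Pc\rightarrow\C$ is an equivalence by~\cite[Proposition~5.5.8.22]{htt}. This
    proves~(1). Part~(2) follows because $\C\otimes\C$ and $\End(\C)$ are the categories of
    connective modules over the ordinary linear categories $\Pc\otimes_k\Pc$ and
    $\Pc^{\op}\otimes_k\Pc$.
\end{proof}

\begin{lemma}\label{lem:detect}
    Let $F:\C\rightarrow\C'$ be a morphism between classical categories that sends a set of compact
    projective generators to discrete objects. If $F^\hrt$ is an equivalence, then so is $F$.
\end{lemma}

\begin{proof}
    By passing to finite sums and retracts, we see that $F(P)$ is discrete for every compact
    projective $P$. Hence $F$ agrees with $F^\hrt$ on these objects. By
    Lemma~\ref{lem:classical}, it restricts to an equivalence $\Pc\rightarrow\Pc'$ between the
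    categories of compact projective objects. Since $F$ preserves colimits, it is the induced
    equivalence $\widehat\Pc\rightarrow\widehat{\Pc'}$.
\end{proof}

\begin{lemma}\label{lem:monad}
    Let $F:\C\rightarrow\M$ be a morphism in $\PrL^{\cn}$ whose right adjoint $U$ is conservative and
    preserves colimits. Suppose that $\C$ is classical and that $UF(P)$ is discrete for every compact
    projective $P$. Then $\M$ is classical, with the $F(P)$ as compact projective generators, and an
    object $M$ of $\M$ is discrete if and only if $U(M)$ is.
\end{lemma}

\begin{proof}
    The hypotheses on $U$ imply that the $F(P)$ are compact projective
    generators~\cite[Corollary~4.7.3.18]{ha}. Since $U$ is conservative and commutes with $\Omega$,
    it preserves and detects discrete objects. In particular, each $F(P)$ is discrete.
\end{proof}

\subsection{Derived models}

A tensor category is a rigid monoidal $k$-linear abelian category with objects of finite length,
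finite-dimensional hom spaces, and $\End(\one)=k$. It is finite if it has enough projectives and
finitely many simple objects. The tensor product is exact in each variable, the projective objects
form a tensor ideal, and projective objects are injective~\cite[Sections~4.2 and~6.1]{egno}. When
there are enough projectives, we write $P_\one$ for the projective cover of the unit.

\begin{definition}
    Let $C$ be a braided tensor category with enough projectives. A \emph{derived model} of $C$ is an
    $\EE_2$-algebra $\A$ in $\PrL^{\cn}$, together with a braided equivalence $\A^\hrt\simeq\Ind(C)$,
    such that $\A$ is classical, its unit is discrete, and the tensor product of two compact
    projective objects is compact projective.
\end{definition}

\begin{proposition}\label{prop:existence}
    Every braided tensor category $C$ with enough projectives has a derived model $\Der(C)^{\cn}$,
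    whose stabilization is $\Der(C)$.
\end{proposition}

\begin{proof}
    As $C$ is an $\EE_2$-algebra in small linear categories, $\widehat C$ is an $\EE_2$-algebra in
    $\PrL^{\cn}$. Let $\Pc\subseteq C$ consist of the projective objects. The restriction functor
    $\rho:\widehat C\rightarrow\widehat\Pc$ is a localization. For $X$ in $C$ and $M$ in
    $\widehat C$, we have $(X\otimes M)(P)\simeq M(X^*\otimes P)$, and $X^*\otimes P$ is in $\Pc$
    when $P$ is. So tensoring with $X$ preserves $\rho$-equivalences. The same is then true of
    tensoring with any object of $\widehat C$, on either side. By~\cite[Proposition~2.2.1.9]{ha},
    $\Der(C)^{\cn}=\widehat\Pc$ inherits an $\EE_2$-structure for which $\rho$ is monoidal. The
    heart of $\widehat\Pc$ is $\Ind(C)$, and the restriction of $\rho$ to $C$ is the inclusion of $C$
    into the heart. The conditions in the definition follow.
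\end{proof}

\begin{remark}\label{rem:structure}
    The construction respects additional structure on $C$, since it consists of a symmetric monoidal
    functor followed by a localization compatible with the tensor product. A balancing on $C$ makes
    $\Der(C)^{\cn}$ an oriented disc algebra. If $H$ is reductive, a symmetric tensor functor from
    $\Rep H$ to the M\"uger center of $C$ makes $\Der(C)^{\cn}$ an $\EE_2$-algebra over
    $\widehat{\Rep H}=\QCoh(BH)^{\cn}$. If both are given and the balancing is trivial on $\Rep H$,
    then we obtain an oriented disc algebra over $\QCoh(BH)^{\cn}$.
\end{remark}

The next lemma is where exactness of the tensor product enters.

\begin{lemma}\label{lem:exact}
    Let $\A$ be a derived model of $C$.
    \begin{enumerate}
        \item[\rm(1)] The tensor product of two discrete objects of $\A$ is discrete. The objects of
            $C$ are dualizable in $\A$.
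        \item[\rm(2)] Let $F:\A\otimes\A\rightarrow\A$ be a morphism in $\PrL^{\cn}$ such that
            $F(X\boxtimes Y)$ is discrete for all $X$ and $Y$ in $C$. Then $F$ preserves discrete
            objects.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write discrete objects $X$ and $Y$ as the realizations of simplicial resolutions $P_\bullet$ and
    $Q_\bullet$ by sums of compact projective objects. Each $P_n\otimes Q_n$ is discrete, so it
    agrees with the tensor product in $\Ind(C)$. The latter is exact in each variable, so
    $X\otimes Y\simeq|P_\bullet\otimes Q_\bullet|$ is discrete. Since the unit is also discrete, the
    inclusion $\Ind(C)\subseteq\A$ is monoidal, and it preserves duals. This proves~(1).

    For~(2), recall that $\A\otimes\A=\widehat{\Pc\otimes_k\Pc}$, and that $X\boxtimes Y$ is the
    module
    \[
        (P,Q)\mapsto\Hom(P,X)\otimes_k\Hom(Q,Y).
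    \]
    If $X$ and $Y$ are simple, then so is this module, because $k$ is algebraically closed. Each
    generator $P\boxtimes Q$ has a finite filtration by simple modules of this form. Consequently,
    every discrete object of $\A\otimes\A$ is a filtered union of subobjects with such filtrations.
    The functor $F$ takes short exact sequences to cofiber sequences and preserves filtered
    colimits, and the discrete objects of $\A$ are closed under extensions and filtered colimits.
\end{proof}

\section{Invertibility}\label{sec:invertibility}

We show that the center and the annular category of a derived model are classical. The main theorem
and its relative version follow.

\subsection{Centers and annuli}

\begin{proposition}\label{prop:centers}
    Let $\A$ be a derived model of $C$. Then $\A$ is dualizable as an $\A^e$-module, and $\Zc_1(\A)$
    and $\HC(\A)$ are classical. The functor $\Phi$ preserves discrete objects, and $\Psi$ sends a
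    set of compact projective generators to discrete objects.
\end{proposition}

\begin{proof}
    Let $T:\A^e\rightarrow\A$ be the $\A^e$-linear functor $B\mapsto B\cdot\one$, and let $T^R$ be
    its right adjoint. We check three properties of $T^R$.

    First, $T$ sends the generators $P\boxtimes Q$ to the compact projective objects $P\otimes Q$. So
    $T^R$ preserves sifted colimits. It also preserves finite sums, and hence all colimits. Second,
    the surjection $P\otimes P_\one\rightarrow P$ splits for every projective $P$. So the objects
    $P\otimes Q$ generate $\A$, and $T^R$ is conservative. Third, the natural map
    \[
        B\otimes T^R(Z)\rightarrow T^R(B\cdot Z)
    \]
    is an equivalence when $B$ is dualizable. By Lemma~\ref{lem:exact}, this applies to
    $B=P\boxtimes Q$. Both sides preserve colimits in $B$, so the map is always an equivalence.

    By~\cite[Proposition~4.8.5.8]{ha}, it follows that $L=T^R(\one)$ is an algebra in $\A^e$ and that
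    $\A\simeq\RMod_L(\A^e)$ as an $\A^e$-module. Such a module is dualizable, with dual
    $\LMod_L(\A^e)$, and, using~\eqref{eq:annulus}, we have
    \begin{equation}\label{eq:monadic}
        \Zc_1(\A)\simeq\LMod_L(\A)\qquad\text{and}\qquad\HC(\A)\simeq\RMod_L(\N).
    \end{equation}
    See~\cite[Theorems~4.8.4.1 and~4.8.4.6, and Remark~4.8.4.8]{ha}. Under the second equivalence,
    $[Z]$ is the free module $Z\cdot L$.

    The object $L$ is discrete, because $\one$ is discrete and $T^R$ is a right adjoint. Fix a
    compact projective object $P$ of $\A$. The functors $B\mapsto B\cdot P$ and $B\mapsto P\cdot B$
    send $X\boxtimes Y$ to $X\otimes P\otimes Y$ and $Y\otimes P\otimes X$. By both parts of
    Lemma~\ref{lem:exact}, $L\cdot P$ and $P\cdot L$ are discrete. Thus, Lemma~\ref{lem:monad}
    applies to the free module functors for both categories in~\eqref{eq:monadic}, and shows that
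    they are classical.

    The composition of $\Phi$ with the forgetful functor $\Zc_1(\A)\rightarrow\A$ sends
    $X\boxtimes Y$ to $X\otimes Y$. It preserves discrete objects by Lemma~\ref{lem:exact}, and the
    forgetful functor detects them. Hence $\Phi$ preserves discrete objects. Finally, the $[P]$ are
    compact projective generators of $\HC(\A)$, and $\Psi[P]\simeq P\otimes-$ is discrete by
    Lemma~\ref{lem:classical}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:comparison}
    Let $C$ be a braided tensor category with enough projectives, and let $\A$ be a derived model of
    $C$. Each of the following conditions implies the next, and they are all equivalent if $C$ is
    finite.
    \begin{enumerate}
        \item[\rm(1)] $\Ind(C)$ is an invertible $\EE_2$-algebra in $\PrL^\hrt$.
        \item[\rm(2)] $\A$ is an invertible $\EE_2$-algebra in $\PrL^{\cn}$.
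        \item[\rm(3)] $\St\A$ is an invertible $\EE_2$-algebra in $\PrL^{\st}$.
        \item[\rm(4)] $C$ is non-degenerate.
    \end{enumerate}
\end{theorem}

\begin{proof}
    By Lemma~\ref{lem:classical} and Proposition~\ref{prop:centers}, $\A$ is dualizable as an object
    and as an $\A^e$-module. So Remark~\ref{rem:basechange} identifies $\Phi^\hrt$ and $\Psi^\hrt$
    with the corresponding maps for $\Ind(C)$, and $\St\Phi$ with the corresponding map for $\St\A$.

    Assume~(1). Then $\Phi^\hrt$ and $\Psi^\hrt$ are equivalences. By Lemma~\ref{lem:classical} and
    Proposition~\ref{prop:centers}, both $\Phi$ and $\Psi$ satisfy the hypotheses of
    Lemma~\ref{lem:detect}, so they are equivalences. The unit $\V\rightarrow\A$ has a retraction
    $\Map(P_\one,-):\A\rightarrow\V$, since $P_\one$ is compact projective and $\Hom(P_\one,\one)=k$.
    Now~(2) follows from Lemma~\ref{lem:retract}. Condition~(2) implies~(3) by base change.

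    Assume~(3). Then $\St\Phi$ is an equivalence. The source and target of $\Phi$ embed in their
    stabilizations, so $\Phi$ is fully faithful. Because $\Phi$ preserves discrete objects,
    $\Phi^\hrt$ is its restriction to the heart, and is fully faithful as well. This is the usual
    functor to the Drinfeld center of $\Ind(C)$, given by the braiding on one factor and by its
    reverse on the other. If $X$ is in the M\"uger center of $C$, then $X\boxtimes\one$ and
    $\one\boxtimes X$ have the same image, so they are isomorphic. Applying $\Hom(P_\one,-)$ to the
    second factor gives $X\cong\one\otimes_k\Hom(P_\one,X)$. This proves~(4).

    For finite $C$, the implication from~(4) to~(1) is~\cite[Theorem~1.1]{bjss}.
\end{proof}

Theorem~\ref{thm:intro-main} is the case $\A=\Der(C)^{\cn}$.

\subsection{Quantum groups}

Fix a reductive group $H$ over $k$.

\begin{definition}\label{def:over}
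    A \emph{braided tensor category over $BH$} is a braided tensor category $C$ with enough
    projectives, together with a symmetric tensor functor from $\Rep H$ to its M\"uger center, such
    that
    \[
        \Ind(C)\otimes_{\Ind(\Rep H)}\Vect\simeq\Ind(C_0)
    \]
    for a finite braided tensor category $C_0$. We call $C_0$ the \emph{fiber}. We say that $C$ is
    \emph{balanced} over $BH$ if it is equipped with a balancing that is trivial on $\Rep H$.
\end{definition}

We use the following descent theorem. An $\EE_2$-algebra $\D$ over $\QCoh(BH)$ is invertible if and
only if $\D\otimes_{\QCoh(BH)}\Mod_k$ is invertible in $\PrL^{\st}$. This is the equivariantization
theorem of~\cite{svd}, since $\D$ is the equivariantization of its base change by the $1$-affineness
of $BH$~\cite{gaitsgory}.

\begin{theorem}\label{thm:relative}
    Let $C$ be a braided tensor category over $BH$. Then $\Der(C)$ is an invertible $\EE_2$-algebra
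    over $\QCoh(BH)$ if and only if the fiber $C_0$ is non-degenerate.
\end{theorem}

\begin{proof}
    Let $\A=\Der(C)^{\cn}$, and let $\A_0=\A\otimes_{\QCoh(BH)^{\cn}}\V$. By the descent theorem and
    Theorem~\ref{thm:comparison}, it is enough to show that $\A_0$ is a derived model of $C_0$.

    The map $\Spec k\rightarrow BH$ is affine, so $\V$ is the category of modules over the regular
    representation $\mathcal{O}(H)$ in $\QCoh(BH)^{\cn}$. Hence
    $\A_0\simeq\Mod_{\mathcal{O}(H)}(\A)$, and the monoidal functor $F:\A\rightarrow\A_0$ is the free
    module functor. For $X$ in $C$, the object $\mathcal{O}(H)\otimes X$ is a sum of objects of $C$,
    so it is discrete. By Lemma~\ref{lem:monad}, $\A_0$ is classical with generators $F(P)$, and its
    unit $F(\one)$ is discrete. Since $F(P)\otimes F(Q)\simeq F(P\otimes Q)$, its compact projective
    objects are closed under tensor products. Finally, $(-)^\hrt$ commutes with relative tensor
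    products, so $\A_0^\hrt\simeq\Ind(C_0)$ as braided categories.
\end{proof}

\begin{example}
    Let $G$ be a semisimple complex group and $q$ a root of unity. Negron~\cite{negron-frob} shows
    that quantum Frobenius embeds the representations of a semisimple dual group $\check G$ in the
    M\"uger center of $\Rep_qG$, that the fiber is a finite braided tensor category, and that the
    fiber is modular when $G$ is simply connected and $q$ has even order. The category $\Rep_qG$ has
    enough projectives~\cite{apw,negron-steinberg}. Thus, Theorem~\ref{thm:relative} implies
    Theorem~\ref{thm:intro-quantum}.

    The category $\Rep_qG$ is balanced over $B\check G$ whenever its twist is trivial on the image
    of quantum Frobenius. For instance, let $G=SL_2$ and $q=e^{\pi i/p}$ with $p\geq2$. Then
    $\check G=PSL_2$, the simple objects in the image have highest weights $\lambda=2pn$, and the
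    twist acts on them by $q^{\lambda(\lambda+2)/2}=1$.
\end{example}

\section{Surfaces}\label{sec:surfaces}

We now compute the derived skein categories of closed surfaces. The first step is a general statement
about factorization algebras.

\subsection{Gluing squares}

\begin{proposition}\label{prop:surface}
    Let $\Sigma$ be a closed connected oriented surface, and let $\F$ be a locally constant
    factorization algebra on $\Sigma$ with values in $\PrL_\R$. If the restriction of $\F$ to each
    coordinate disc is an invertible $\EE_2$-algebra, then $\int_\Sigma\F$ is an invertible object of
    $\PrL_\R$.
\end{proposition}

\begin{proof}
    For a compact subsurface $W$, write $\F(W)$ for the factorization homology of its interior. If
    $\alpha$ is a union of arcs or circles in $\partial W$, write $\F(\alpha)$ for the algebra given
    by an open collar of $\alpha$. It acts on $\F(W)$, and disjoint parts of the boundary give
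    commuting actions. Say that $(W,\alpha,\beta)$ is \emph{good} if $\alpha$ and $\beta$ each
    consist of two arcs, the four arcs are disjoint, and $\F(W)$ is an invertible bimodule between
    $\F(\alpha)$ and $\F(\beta)$.

    By a square we mean a disc with four boundary arcs, labeled alternately. Squares are good by
    Corollary~\ref{cor:bimodules}. Suppose that $(W,\alpha,\beta)$ is good and that a square
    $(Q,\beta,\beta')$ is attached to $W$ along $\beta$. Excision gives an equivalence of bimodules
    \[
        \F(W\cup Q)\simeq\F(W)\otimes_{\F(\beta)}\F(Q),
    \]
    so $(W\cup Q,\alpha,\beta')$ is good. The same holds for a square attached along $\alpha$.

    Suppose that $W$ has genus $g$ and one boundary circle, along which the arcs of $\alpha$ and
    $\beta$ alternate. Attaching a square along $\beta$, compatibly with the orientation, splits the
    boundary into two circles. Each contains one arc of $\alpha$ and one arc of $\beta'$. Attaching a
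    second square along $\alpha$ joins these circles. The result has genus $g+1$ and one boundary
    circle, and its marked arcs again alternate. So the complement $W$ of the interior of a closed
    disc $\Delta\subseteq\Sigma$ is built from a square by these moves. It follows that
    $(W,\alpha,\beta)$ is good for some $\alpha$ and $\beta$.

    Let $B=\F(\partial W)$, and let $\K=\int_\Sigma\F\simeq\F(W)\otimes_B\F(\Delta)$. By
    Corollary~\ref{cor:bimodules}, $\F(\Delta)$ is an invertible $(B,\R)$-bimodule. Therefore,
    \[
        \F(W)\simeq\K\otimes\F(\Delta)^\vee
    \]
    as right $B$-modules, and hence as modules over $\F(\alpha)\otimes\F(\beta)$. Let
    $J=\F(\Delta)^\vee\otimes_{\F(\beta)}-$, a functor from $\F(\beta)$-modules to
    $\F(\alpha)$-modules. The equivalence $\F(W)\otimes_{\F(\beta)}-$ is the composition of $J$ with
    $\K\otimes-$, taken in either order. So $J$ has both a left and a right inverse. Thus $J$ is an
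    equivalence, and $\K\otimes-$ is an equivalence on $\F(\beta)$-modules.

    On modules over any algebra, $\K\otimes-$ has the right adjoint $\Fun(\K,-)$, and the unit and
    counit are computed on underlying objects. Every $B$-module restricts to an $\F(\beta)$-module,
    so $\K\otimes-$ is an equivalence on $B$-modules. The equivalence
    $\F(\Delta)\otimes-:\PrL_\R\rightarrow\LMod_B(\PrL_\R)$ commutes with $\K\otimes-$. Hence
    $\K\otimes-$ is an equivalence of $\PrL_\R$, and $\K$ is invertible.
\end{proof}

\subsection{Skein categories over the character stack}

Let $R$ be a connective commutative $k$-algebra. We need two facts, due to To\"en~\cite{toen} and, for
ring spectra, to Antieau--Gepner~\cite[Theorems~3.15 and~5.11]{ag}. An invertible object among
compactly generated $R$-linear categories is the category of modules over a derived Azumaya
$R$-algebra. Moreover, such an algebra becomes Morita equivalent to the base over a faithfully flat
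\'etale $R$-algebra.

\begin{proof}[Proof of Theorem~\ref{thm:intro-surface}]
    Put $\D=\Der(C)$ and $\E=\QCoh(BH)$. Since $\E$ is commutative, $\R=\int_\Sigma\E$ is the tensor
    of $\E$ with the space $\Sigma$ in commutative algebras. The stack $BH$ is perfect, so
    $\R\simeq\QCoh(\Loc_H(\Sigma))$ by~\cite{bzfn}. For a finite disjoint union of discs
    $U\subseteq\Sigma$, set
    \[
        \F(U)=\left(\int_U\D\right)\otimes_{\int_U\E}\R.
    \]
    This defines a locally constant factorization algebra on $\Sigma$ with values in $\PrL_\R$.
    Factorization homology is a sifted colimit over such $U$~\cite[Section~5.5.2]{ha}, and relative
    tensor products commute with sifted colimits in their three variables together. Therefore,
    \[
        \int_\Sigma\F\simeq\left(\int_\Sigma\D\right)\otimes_\R\R\simeq\int_\Sigma\D.
    \]
    On a disc $U$, the $\EE_2$-algebra $\F$ is the base change of $\D$ along
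    $\E\simeq\int_U\E\rightarrow\R$. It is invertible by Theorem~\ref{thm:relative}. So
    $\int_\Sigma\D$ is an invertible $\R$-module by Proposition~\ref{prop:surface}.

    Now fix a map $\Spec R\rightarrow\Loc_H(\Sigma)$, and let $\F_R=\F\otimes_\R\Mod_R$. We claim
    that the invertible $R$-linear category $\int_\Sigma\F_R$ is compactly generated. Evaluation at a
    point of a disc $U$ gives an affine morphism $f:\Spec R\rightarrow BH$, and
    $\F_R(U)\simeq\Mod_{f_*R}(\D)$. This category is compactly generated by the free modules on the
    projective objects of $C$. A non-empty tensor product of projective objects is projective. So an
    inclusion of unions of discs induces a functor that preserves compact objects, provided that it
    is surjective on components. Since $\Sigma$ is connected, $\int_\Sigma\F_R$ is the colimit over
    the non-empty unions of discs and the inclusions of this kind~\cite[Section~5.5.4]{ha}. The
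    claim follows from~\cite[Proposition~5.5.7.6]{htt}.

    The inverse of $\int_\Sigma\F_R$ is its dual, which is also compactly generated. The two facts
    recalled above now complete the proof.
\end{proof}

\begin{corollary}
    If $C$ is a non-degenerate balanced finite tensor category, then
    $\int_\Sigma\Der(C)\simeq\Mod_k$ for every closed oriented surface $\Sigma$.
\end{corollary}

\begin{proof}
    Apply the theorem with $H=1$ to each component of $\Sigma$. Every \'etale cover of $\Spec k$ has
    a section.
\end{proof}

\section{Bounded derived categories}\label{sec:bounded}

In this section, $C$ is a finite braided tensor category, $\D=\Der(C)$, and $\I=\Ind\Der^b(C)$. The
category $\I$ is the quotient of $\St\widehat C$ by the tensor ideal generated by the bounded acyclic
complexes. So it is an $\EE_2$-algebra in $\PrL^{\st}$, and there is an $\EE_2$-monoidal localization
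$\ell:\I\rightarrow\D$. On compact objects, $\ell$ is the fully faithful inclusion of $\Der^b(C)$.

\subsection{Tensor ideals}

An Azumaya algebra over a field is simple. The same is true one level up.

\begin{lemma}\label{lem:simple}
    Let $\A$ be an $\EE_2$-algebra in $\PrL^{\st}$ that is dualizable as an object. If $\Psi$ is
    essentially surjective, then the only localizing tensor ideals of $\A$ are $0$ and $\A$.
\end{lemma}

\begin{proof}
    By~\eqref{eq:annulus}, $\HC(\A)$ is generated under colimits by the objects $[Z]$, which act on
    $\A$ by tensor products. So a localizing ideal is preserved by every object of $\End(\A)$. Let $M$
    be a non-zero object of the ideal. Since $\A$ is dualizable, there is a morphism
    $f:\A\rightarrow\Mod_k$ with $f(M)\neq0$. For any $N$, the endofunctor $f(-)\otimes_kN$ sends $M$
    to a non-empty sum of shifts of $N$. Hence $N$ is in the ideal.
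\end{proof}

\begin{proposition}\label{prop:semisimple}
    If $\Psi:\HC(\I)\rightarrow\End(\I)$ is essentially surjective, then $C$ is semisimple.
\end{proposition}

\begin{proof}
    The localizing subcategory generated by the projective objects of $C$ is a non-zero tensor ideal,
    so it is all of $\I$. The compact object $\one$ then lies in the thick subcategory that they
    generate, and so has finite projective dimension. Since projective objects are injective, $\one$
    is projective. Every object $X\cong X\otimes\one$ is therefore projective.
\end{proof}

If $C$ is semisimple, then $\I=\D$. So Theorem~\ref{thm:intro-bounded} follows from
Proposition~\ref{prop:semisimple} and Theorem~\ref{thm:intro-main}.

\subsection{Full faithfulness}

Although $\I$ is usually not invertible, it retains half of the condition on $\Psi$.

\begin{theorem}
    If $C$ is non-degenerate, then $\Psi:\HC(\I)\rightarrow\End(\I)$ is fully faithful. Its image is
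    the localizing subcategory generated by the functors $X\otimes-$ for $X$ in $C$.
\end{theorem}

\begin{proof}
    By the K\"unneth formula and the description of the simple objects in the proof of
    Lemma~\ref{lem:exact}, $\I\otimes\I\simeq\Ind\Der^b(C\boxtimes C)$. Let $L$ be the discrete object
    of $\D^e$ from the proof of Proposition~\ref{prop:centers}. It represents the functor
    $B\mapsto\Map(B\cdot\one,\one)$ on $\D^e$. It has finite length, since the spaces
    $\Hom(P\otimes Q,\one)$ are finite-dimensional. We may thus view $L$ as a compact object of
    $\I^e$. It represents the same functor there, because $\ell$ and $\ell\otimes\ell$ are fully
    faithful on compact objects.

    The category $\I$ is rigid: its unit is compact and its compact objects are dualizable. So the
    right adjoint of $T:\I^e\rightarrow\I$ has the three properties checked in the proof of
    Proposition~\ref{prop:centers}, and~\eqref{eq:monadic} holds for $\I$. In particular, $\HC(\I)$
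    is compactly generated by the $[X]$ for $X$ in $C$, and
    \[
        \Map_{\HC(\I)}([X],[Y])\simeq\Map_\I(X,Y\cdot L).
    \]
    The same formula holds for $\D$, and $Y\cdot L$ is in $C$. It follows that
    $\HC(\I)\rightarrow\HC(\D)$ induces equivalences on the mapping spectra between the $[X]$.

    Rigidity also identifies $\End(\I)$ with $\I\otimes\I$, in such a way that the identity functor
    corresponds to $L$. The functor $X\otimes-$ corresponds to the object obtained by tensoring $L$
    with $X$ in one factor, so it is compact. Therefore, it suffices to show that $\Psi$ induces
    equivalences on the mapping spectra between the $[X]$. Since $\ell$ is a map of $\EE_2$-algebras,
    the two compositions
    \begin{gather*}
        \HC(\I)\xrightarrow{\Psi}\End(\I)\xrightarrow{\ell\circ-}\Fun(\I,\D),\\
        \HC(\I)\rightarrow\HC(\D)\xrightarrow{\Psi}\End(\D)\xrightarrow{-\circ\ell}\Fun(\I,\D)
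    \end{gather*}
    agree. In the second, the middle functor is an equivalence by Theorem~\ref{thm:intro-main}, and
    the last is fully faithful because $\ell$ is a localization. In the first, $\ell\circ-$ is fully
    faithful on the endofunctors that preserve $\Der^b(C)$, which include the $X\otimes-$ and their
    shifts. This proves that $\Psi$ is fully faithful, and the description of its image follows.
\end{proof}

\end{document}
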